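\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On the residual symmetries of arbitrary rational K-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all residual symmetry algebras of irreducible rational K-matrices, for every simple Lie algebra and every finite dimensional boundary space. No invertibility is assumed, either at infinite or at finite spectral parameter. The symmetry algebra is always $\fr l^\theta\oplus\fr n$, where $\fr l\oplus\fr n$ is a parabolic subalgebra and $\theta$ is an isometric involution of its Levi factor which reverses a grading element. Conversely, every algebraic subalgebra of this form occurs. If the K-matrix is invertible at generic spectral parameter, its symmetry is a symmetric subalgebra or the centralizer of an element $e$ with $(\ad e)^3=0$. In irreducible bulk representations, every other solution is induced from an invertible solution for a Levi subalgebra.
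\end{abstract}
\noindent{\it Keywords\/}: rational K-matrix, boundary Yang--Baxter equation, parabolic subalgebra

\section{Introduction}

An integrable boundary is described by a K-matrix, a solution of the boundary Yang--Baxter equation (bYBE) \cite{Skl}. A rational R-matrix is invariant under a simple Lie algebra $\g$, and the boundary preserves a subalgebra $\h$. Explicit solutions for the classical algebras were found in \cite{MS,AACDFR}. Gombor \cite{Gom} proved that $(\g,\h)$ is a symmetric pair for every irreducible K-matrix which is \emph{quasi-classical}, meaning that its leading coefficient at $u=\infty$ is invertible. Much more is now known in this setting. Lu \cite{Lu} classified the twisted Yangians of a symmetric pair as coideal subalgebras, and Regelskis \cite{Reg} constructed their universal K-matrices.

Many solutions are not quasi-classical. In \cite{Gom} it was observed that the $\fr{sl}(n)$ solution $\kappa+1/u$ with $\kappa^2=0$ has a non-reductive symmetry, and the classification of such solutions was left open. There are also solutions whose determinant vanishes identically. They have been studied for particular R-matrices: see \cite[Appendix B]{BYS} for the twisted $\fr{sl}(4)$ equation and \cite[Remark 3.11]{RV} for a trigonometric case. We know of no general result covering them.

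In this paper we remove the invertibility hypothesis from Gombor's theorem and find the exact list of symmetries. The K-matrix may have any rank, and it may connect representations of different dimensions. We prove that
\[
\h=\fr l^\theta\oplus\fr n ,
\]
where $\fr l\oplus\fr n$ is the parabolic subalgebra defined by a grading element $H$, and $\theta$ is an isometric involution of $\fr l$ with $\theta(H)=-H$ (Theorem \ref{main}). Symmetric pairs are the case $H=0$. Every algebraic subalgebra of this form is the symmetry of a rational K-matrix (Theorem \ref{exist}), so the list cannot be shortened. We also reduce degenerate solutions in irreducible representations to invertible ones (Theorem \ref{levi}). For invertible solutions, the only symmetries besides the symmetric subalgebras are centralizers of elements with $(\ad e)^3=0$ (Theorem \ref{inv}).

As in \cite{Gom}, the conserved charges come from the asymptotic expansion of the bYBE. We apply this expansion to the graphs of the operators $u^dK(u)$, whose limits form a hinge in the sense of Neretin \cite{Ner}. Our trace argument for the boundary space is in the spirit of Gabber's theorem \cite{Gab}. The final Lie-theoretic steps are close to the descriptions of Lagrangian subalgebras in \cite{Kar} and of observable subgroups in \cite{Suk}. The existence proof starts from MacKay's K-matrices on $\g\oplus\C$ \cite{Mac}.

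Section 2 fixes the notation. Section 3 proves the main theorem. Section 4 treats degenerate and invertible K-matrices separately, and section 5 constructs a K-matrix for each algebra on the list.

\section{Notations}

Let $\g$ be a complex simple Lie algebra with Killing form $(\cdot,\cdot)$ and orthonormal basis $\{X_A\}$. Repeated indices are summed. Let $\rho_i:\g\to\End V_i$, $i=1,2$, be finite dimensional representations, and let $B$ be the boundary space, of finite dimension $d_B$. We put
\[
U=V_1\oplus V_2,\qquad X^\pm=\rho_1(X)\oplus(\pm\rho_2(X)),\qquad F=\C((u^{-1})),
\]
and regard $U$ as a $\g$-module through $X^+$.

Identities in two spectral parameters are read in the field of series $\sum_{n\ge n_0}f_n(u,v)$, where $f_n$ is rational and homogeneous of degree $-n$. We call $n$ the \emph{order}. This covers both rational functions and asymptotic expansions.

The R-matrices are $\g$-invariant series on $V_i\otimes V_j$ of the form
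\begin{equation}\label{R}
R^{(ij)}(u)=1+\frac1u\,\rho_i(X_A)\otimes\rho_j(X_A)+\mathcal O(u^{-2}).
\end{equation}
The quasi-classical R-matrices of \cite{Gom} are of this kind, since for faithful representations invariance is the $1/v$ term of the Yang--Baxter equation. Sections 3 and 4 use nothing else about them.

\begin{defn}
A \emph{K-matrix} is a non-zero $K(u)\in\Hom(V_2,V_1)\otimes\End B\otimes F$ which satisfies the bYBE
\begin{equation}\label{bybe}
R^{(11)}_{12}(u-v)K_1(u)R^{(12)}_{21}(u+v)K_2(v)=K_2(v)R^{(12)}_{12}(u+v)K_1(u)R^{(22)}_{21}(u-v).
\end{equation}
Here $K_1$ and $K_2$ act on the same copy of $B$. The K-matrix is \emph{irreducible} if the entries of its coefficients have no common invariant subspace in $B$ other than $0$ and $B$. It is \emph{invertible} if it has an inverse over $F$, and \emph{degenerate} otherwise. Its \emph{residual symmetry} $\h$ consists of all $X\in\g$ for which there is $b\in\End B$ with
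\begin{equation}\label{sym}
\rho_1(X)K(u)-K(u)\rho_2(X)+[b,K(u)]=0 .
\end{equation}
\end{defn}

By Burnside's theorem the entries of an irreducible K-matrix generate $\End B$. The traceless solution $b$ of \eqref{sym} is then unique and defines a representation of $\h$, so $\h$ is the symmetry algebra studied in \cite{Gom}.

A \emph{grading element} is an $H\in\g$ such that $\ad H$ is diagonalizable with rational eigenvalues. A subalgebra is \emph{algebraic} if it is the Lie algebra of an algebraic subgroup.

\begin{defn}\label{psp}
Let $H$ be a grading element, $\fr l$ its centralizer, and $\fr n$ the sum of the positive eigenspaces of $\ad H$. Let $\theta$ be an automorphism of $\fr l$ which preserves $(\cdot,\cdot)$ and satisfies $\theta^2=1$ and $\theta(H)=-H$. Write $\fr l^{\pm\theta}$ for its eigenspaces, and assume that $\fr l^\theta$ is algebraic. Then $(\g,\fr l^\theta\oplus\fr n)$ is called a \emph{parabolic symmetric pair}.
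\end{defn}

We use three standard facts about subalgebras of $\g$.
\begin{itemize}
\item[(A1)] If an ideal of a subalgebra consists of nilpotent elements, it is orthogonal to that subalgebra. This follows from Engel's theorem.
\item[(A2)] An algebraic subalgebra has a Levi decomposition $\fr a=\fr a_r\oplus\fr a_u$. The ideal $\fr a_u=\fr a\cap\fr a^\perp$ consists of nilpotent elements. The reductive part $\fr a_r$ is spanned by grading elements, and the form is non-degenerate on it.
\item[(A3)] Let $\fr p$ be a subalgebra with $\fr p^\perp\subseteq\fr p$. If $\fr p^\perp$ consists of nilpotent elements, which is automatic for algebraic $\fr p$, then $\fr p$ is parabolic with nilradical $\fr p^\perp$. Indeed, $\fr p^\perp$ lies in the nilradical of a Borel subalgebra, and $\fr p$ contains that Borel subalgebra.
\end{itemize}

\section{K-matrices with arbitrary leading term}

Throughout this section $K(u)$ is irreducible. Multiplying it by a power of $u$, we assume $K(u)=\mathcal O(u^{-1})$.

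\subsection{The bYBE as an equation for subspaces}

We attach to $K$ the following subspaces of $U\otimes B\otimes F$:
\begin{equation}\label{spaces}
\Gamma_d(u)=\{(u^dK(u)w,\,w)\}\quad(d\in\mathbb Z),\qquad I(u)=\operatorname{im}K(u),\qquad N(u)=\ker K(u).
\end{equation}
Let $\Gamma(u)$ denote any of them. An operator $A^{(1)}\oplus A^{(2)}$ on $U\otimes B$ is \emph{conserved} if $A^{(1)}K(u)=K(u)A^{(2)}$. A conserved operator preserves every $\Gamma(u)$.

Let $L$ be the operator on $U\otimes U$ which acts on $V_1\otimes V_1$, $V_1\otimes V_2$, $V_2\otimes V_1$, $V_2\otimes V_2$ by
\[
R^{(11)}_{12}(u-v)^{-1},\qquad R^{(12)}_{12}(u+v)^{-1},\qquad R^{(12)}_{21}(u+v),\qquad R^{(22)}_{21}(u-v)
\]
respectively. Its expansion is $L=1+r+\dots$, with first order term
\begin{equation}\label{r}
r=\frac{v\,X_A^+\otimes X_A^-+u\,X_A^-\otimes X_A^+}{v^2-u^2}.
\end{equation}
Let $L^{(i)}$ be the restriction of $L$ to $V_i\otimes U$. By \eqref{bybe},
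\begin{equation}\label{sub}
(L^{(1)})^{-1}K_1(u)L^{(2)}\quad\text{maps}\quad V_2\otimes\Gamma(v)\quad\text{into}\quad V_1\otimes\Gamma(v).
\end{equation}

The \emph{limit} of $\Gamma(u)$ is the set of values at $u=\infty$ of those of its elements which are regular there. It has the same dimension as $\Gamma(u)$.

\begin{lem}
The limits of the spaces \eqref{spaces} have the form $\Gamma_d\otimes B$, $I\otimes B$ and $N\otimes B$, with $\Gamma_d\subseteq U$, $I\subseteq V_1$ and $N\subseteq V_2$.
\end{lem}
\begin{proof}
Write $\Gamma(v)$ both as the image and as the kernel of matrices over $\C[[v^{-1}]]$ which keep their ranks at infinity. Letting $v\to\infty$ in \eqref{sub} shows that the limit is invariant under the entries of $K(u)$. These generate $\End B$.
\end{proof}

Let $I_d\subseteq V_1$ and $N_d\subseteq V_2$ be the projections of $\Gamma_d$. The Smith normal form over $\C[[u^{-1}]]$ gives bases with $Kq_j=u^{-d_j}p_j$, where $d_j=\infty$ means $Kq_j=0$. The limit of $\Gamma_d(u)$ is spanned by the values at infinity of $(p_j,0)$ for $d_j<d$, of $(p_j,q_j)$ for $d_j=d$, and of $(0,q_j)$ for $d_j>d$. Hence $I_d$ increases from $0$ to $I$, $N_d$ decreases from $V_2$ to $N$, and
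\begin{equation}\label{hinge}
\Gamma_d\cap V_1=I_{d-1},\qquad \Gamma_d\cap V_2=N_{d+1}.
\end{equation}

A \emph{chart} for $\Gamma(u)$ is a decomposition $U=S\oplus S'$ such that $\Gamma(u)$ is the graph of some $\gamma(u)\in\Hom(S,S')\otimes\End B\otimes F$. We write
\[
\iota=\begin{pmatrix}1\\ \gamma\end{pmatrix},\qquad \pi=(-\gamma,\ 1),\qquad \sigma=(1,\ 0).
\]
A subscript $1$ or $2$ indicates the tensor factor, with argument $u$ or $v$ respectively. Suppose that $\sigma_2L\iota_2$ is invertible. Then $L(U\otimes\Gamma(v))$ is the graph of
\begin{equation}\label{E}
E=\gamma_2+\pi_2(L-1)\iota_2\,(\sigma_2L\iota_2)^{-1}=E^{(1)}\oplus E^{(2)},
\end{equation}
where the splitting refers to the first factor. Now \eqref{sub} reads $E^{(1)}K_1(u)=K_1(u)E^{(2)}$. In other words, \emph{the entries of $E$ with respect to the second factor are conserved.}

Define
\[
\h_0=\{X: X^+\Gamma_d\subseteq\Gamma_d\text{ for all }d\},\qquad
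\fr f_0=\{X: X^-\Gamma_d\subseteq\Gamma_d\text{ for all }d\},
\]
and let $\fr q$ be the common stabilizer of $I$ and $N$ in $\g$. Both $\h_0$ and $\fr q$ are algebraic. Moreover $[\h_0,\fr f_0]\subseteq\fr f_0$ and $[\fr f_0,\fr f_0]\subseteq\h_0$.

\begin{prop}\label{charges}
\begin{itemize}
\item[(i)] $\fr f_0^\perp\subseteq\h\subseteq\h_0$ and $\h_0^\perp\subseteq\fr f_0$.
\item[(ii)] $\rho_1(\fr q^\perp)I=0$ and $\rho_2(\fr q^\perp)V_2\subseteq N$.
\end{itemize}
\end{prop}
\begin{proof}
If $X\in\h$, some $X^++b$ is conserved. It preserves every $\Gamma_d\otimes B$, so $X\in\h_0$.

Let $\Gamma\otimes B$ be the limit of $\Gamma(u)$, and take a chart with $S=\Gamma$. Then $\gamma(v)=\mathcal O(v^{-1})$, so \eqref{E} applies. For a linear form $\xi$ on $\Hom(S,S')$ define $Y,Z\in\g$ by
\[
(Y,X)=\xi(X^-),\qquad (Z,X)=\xi(X^+),
\]
where $\xi$ is applied to the block from $S$ to $S'$. Applying $\xi$ to the second factor of $E$ gives a conserved operator
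\begin{equation}\label{charge}
\frac bv+\frac{vY^++uZ^-}{v^2-u^2}+\dots,\qquad b\in\End B .
\end{equation}
Each omitted term contains at least two of the factors $1/v$, $1/(v-u)$, $1/(v+u)$. Residues in $v$, taken order by order, are $F$-linear. So the residues of \eqref{charge} are conserved too.

The residue at $v=\infty$ shows that $Y^++b$ is conserved, so $Y\in\h$. The residues at $v=\pm u$ are $\frac12(Y^+\pm Z^-)+\mathcal O(u^{-1})$. Their difference preserves every $\Gamma_d(u)$, and passing to the limit gives $Z\in\fr f_0$. As $\Gamma$ runs through the $\Gamma_d$ and $\xi$ varies, the elements $Y$ span $\fr f_0^\perp$ and the elements $Z$ span $\h_0^\perp$. This proves (i).

For (ii), take $\Gamma=I$ and $S'=I'\oplus V_2$, where $V_1=I\oplus I'$. Then $Y=Z$, and these elements span the orthogonal complement of the stabilizer of $I$. Only the blocks of $L$ with second factor $V_1$ enter $E$. Hence $E^{(2)}$ has no pole at $v=u$, and $E^{(1)}$ has no pole at $v=-u$. The two residues give
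\[
\big(\rho_1(Y)+\mathcal O(u^{-1})\big)K(u)=0,\qquad K(u)\big(\rho_2(Y)+\mathcal O(u^{-1})\big)=0 .
\]
Therefore $\rho_1(Y)I=0$ and $\rho_2(Y)V_2\subseteq N$. For $\Gamma=N$ the argument is the same, with the two poles exchanged. The two orthogonal complements together span $\fr q^\perp$.
\end{proof}

For a quasi-classical K-matrix $\fr f_0^\perp=\h_0$, and (i) already determines $\h$. In general there is a gap between $\fr f_0^\perp$ and $\h_0$. To close it we need other classical limits.

\subsection{Rescaled classical limits}

Fix charts for finitely many of the spaces \eqref{spaces}, including $\Gamma_0(u)$. A \emph{scaling} is an operator $D=X^++(c_1\oplus c_2)$ on $U$ which preserves every $S$ and $S'$, where $X$ is a grading element and $c_1,c_2\in\mathbb Q$. Note that $L$ commutes with $D\otimes1+1\otimes D$. We use bases of eigenvectors of $D$.

The matrix entries $a\in\End B$ of the coefficients of the series $\gamma(u)$ are called \emph{letters}. A letter has \emph{order} $n$ if it belongs to the coefficient of $u^{-n}$. Its \emph{weight} $w$ is the $\ad D$-eigenvalue of its matrix unit, and its \emph{degree} is $n+w$. A \emph{word} is a product of letters; weights and degrees add. A word is \emph{essential} if its trace is non-zero. The words span $\End B$, because $K$ is recovered from any chart of $\Gamma_0(u)$ as the $V_1$-component of $\iota$ times the inverse of its $V_2$-component.

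We call $D$ \emph{admissible} if every essential word has degree $\ge0$. For a letter $a$, put $\chi(a)=\Tr a/d_B$ if $a$ has degree zero, and $\chi(a)=0$ otherwise. A bar means that every letter $a$ is replaced by $\chi(a)$. Thus $\bar\gamma(u)$ is a Laurent polynomial with values in $\Hom(S,S')$.

\begin{lem}\label{classical}
Let $D$ be admissible.
\begin{itemize}
\item[(i)] For a word of degree zero, $\Tr(a_1\cdots a_k)=d_B\,\chi(a_1)\cdots\chi(a_k)$.
\item[(ii)] The classical equation $\bar\pi_1\bar\pi_2\,r\,\bar\iota_1\bar\iota_2=0$ holds.
\item[(iii)] Let $p(u)$ be an entry of $\gamma(u)$ of weight $w$, with $\bar p\ne0$. Then $p(u)$ is invertible, and the coefficient of $u^{-n}$ in $p(u)^{-1}$ is a combination of words of degree $\le n-w$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal A_m$ be the span of the words of degree $\le m$. The degrees lie in a discrete subgroup of $\mathbb Q$. We have $\mathcal A_m=\End B$ for large $m$, and the trace vanishes on $\mathcal A_m$ for $m<0$. Since the trace form is non-degenerate, $\mathcal A_m=0$ for sufficiently negative $m$.

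Say that a matrix series has \emph{depth} $k$ if its entries of order $n$ and weight $w$ have coefficients in $\mathcal A_{n+w-k}$. Depths add under multiplication. Each $\gamma$ has depth $0$, and the term of order $k$ in $L$ has depth $k$. A series of depth $k$ starts at order at least $k-\mathrm{const}$, so a sum of terms whose depths tend to infinity converges.

In particular $\sigma_2L\iota_2$ is invertible, and $E=\gamma_2+\pi_2r\iota_2$ up to depth $2$. Since $E$ is conserved, $\pi_1E\iota_1=0$, whichever charts are used in the two factors. This means
\begin{equation}\label{comm}
[\gamma_1(u),\gamma_2(v)]=\pi_1\pi_2\,r\,\iota_2\iota_1+(\text{depth }2).
\end{equation}
The right side has depth $1$, so $[\mathcal A_m,\mathcal A_{m'}]\subseteq\mathcal A_{m+m'-1}$. The associated graded algebra $\operatorname{gr}\mathcal A$ is therefore commutative. It is finite dimensional, so its homogeneous elements of non-zero degree are nilpotent.

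For $a\in\mathcal A_0$ the operator $\ad a$ on $\End B$ is nilpotent, so $a$ has the single eigenvalue $\Tr a/d_B$. Hence $\mathcal A_0$ is a local algebra and $\Tr/d_B$ is its character. If a word of degree zero contains a letter of non-zero degree, it is nilpotent in $\operatorname{gr}\mathcal A$, and the character vanishes on it. This proves (i).

For (ii), take the trace of \eqref{comm} over $B$ and keep the terms with $n+w=1$. The commutator and the terms of depth $2$ contribute nothing, and (i) evaluates the rest.

For (iii), note that $\bar p$ is a non-zero multiple of $u^w$. The coefficients of $p-\bar p$ have nilpotent images in $\operatorname{gr}\mathcal A$, and only finitely many of these images are non-zero. So a power of $(p-\bar p)/\bar p$, regarded as an entry of weight zero, has positive depth. The geometric series for $p^{-1}$ converges and has the stated form.
\end{proof}

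We use Procesi's theorem \cite{Pro}: the polynomial invariants of tuples of $d_B\times d_B$ matrices under simultaneous conjugation are generated by the traces of words of length at most $2^{d_B}$. Call such words \emph{short}. By homogeneity in each letter, the letters of any essential word can be regrouped into short essential words.

\begin{lem}\label{newton}
Let $D,D'$ be scalings with commuting grading elements, and let $D$ be admissible. Suppose that some essential word has negative $D'$-weight. Then there is a rational $t\ge0$ such that $D+tD'$ is admissible and one of its $\bar\gamma$ has a non-zero term of negative $D'$-weight.
\end{lem}
\begin{proof}
Let $t$ be the minimum of $(D\text{-degree})/|D'\text{-weight}|$ over the short essential words of negative $D'$-weight. It exists because the numerators lie in a discrete set of non-negative numbers and the denominators in a finite set. For $D+tD'$ all short essential words have degree $\ge0$, hence so do all essential words. A minimizing word has degree zero. By Lemma \ref{classical}(i) all its letters have $\chi\ne0$, and one of them has negative $D'$-weight.
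\end{proof}

\begin{lem}\label{traces}
Let $\gamma=\sum\gamma^{(n)}u^{-n}$ come from a chart of $\Gamma_0(u)$, and let $D\in\End U$ preserve $V_1,V_2,S,S'$. Then $D+b$ is conserved for some $b\in\End B$ if and only if $D$ annihilates all the trace tensors
\[
\Tr_B\big(\gamma^{(n_1)}_1\cdots\gamma^{(n_k)}_k\big)\in\Hom(S,S')^{\otimes k}.
\]
\end{lem}
\begin{proof}
The operator $D+b$ is conserved exactly when it preserves $\Gamma_0(u)$, that is, when $[D+b,\gamma]=0$. This implies the condition on traces.

Conversely, let $\varphi$ be the surjection from the free algebra on the letters onto $\End B$. Let $\delta$ be the $\varphi$-derivation which sends each letter to the corresponding entry of $[D,\gamma]$. By assumption $\Tr\circ\,\delta=0$. If $\varphi(x)=0$, then $\Tr(\delta(x)\varphi(y))=\Tr\delta(xy)=0$ for all $y$, so $\delta(x)=0$. Thus $\delta$ descends to a derivation of $\End B$, and every such derivation is inner.
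\end{proof}

\begin{prop}\label{torus}
Let $D=X^++(c_1\oplus c_2)$, with $X$ a grading element and $c_i\in\mathbb Q$. If $DI=0$ and $DV_2\subseteq N$, then $D+b$ is conserved for some $b\in\End B$.
\end{prop}
\begin{proof}
For $\Gamma_0(u)$ take $S=V_2$ and $S'=V_1$, so that $\gamma=K$. For $I(u)$ and $N(u)$ take $S=I$ and $S=N$, with $D$-stable complements, and call the resulting series $\gamma^I$ and $\gamma^N$. All letters have order $\ge1$, so the scaling $0$ is admissible.

Suppose the claim fails. By Lemma \ref{traces} some essential word has non-zero $D$-weight. Lemma \ref{newton}, applied to $0$ and $\pm D$, gives an admissible scaling $tD$ for which $\bar\gamma^I,\bar\gamma^N,\bar K$ are not all zero. Each of their terms has $n+tw=0$ with $n\ge1$. So $t\ne0$, and each term has non-zero $D$-weight $w$.

In the chart of $I(u)$, consider the algebraic subalgebra
\[
\fr p'=\{Y\in\g:\bar\pi(u)Y^+\bar\iota(u)=0\}.
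\]
Lemma \ref{classical}(ii) reads $\bar\pi(u)X_A^+\bar\iota(u)\otimes\bar\pi(v)X_A^+\bar\iota(v)=0$. This says that $\fr p'$ contains its orthogonal complement, so $\fr p'$ is parabolic by (A3). The derivation $t\ad D-u\partial_u$ annihilates $\bar\pi$ and $\bar\iota$, so $X$ normalizes $\fr p'$. A parabolic subalgebra is its own normalizer, hence $X\in\fr p'$. Therefore $[D,\bar\gamma^I]=\bar\pi D\bar\iota=0$. All the weights are non-zero, so $\bar\gamma^I=0$. In the same way $\bar\gamma^N=0$.

Apply Lemma \ref{classical}(i) to the identities $\pi^IK=0$ and $K\iota^N=0$. It follows that $\bar K$ takes values in $I$ and vanishes on $N$. Then $D\bar K=0=\bar KD$, so $\bar K$ has weight zero and must also vanish. This is a contradiction.
\end{proof}

\subsection{Classification of the residual symmetries}

\begin{thm}\label{main}
Let $K(u)$ be an irreducible K-matrix with residual symmetry $\h$. Then $\h=\h_0$ and $[\h^\perp,\h^\perp]\subseteq\h$, and $(\g,\h)$ is a parabolic symmetric pair.
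\end{thm}
\begin{proof}
We first show that $\h=\h_0$. Put $\fr a=\h_0\cap\fr f_0$. By \eqref{hinge}, $\fr a$ consists of the $X$ with $\rho_1(X)I_d\subseteq I_{d-1}$ and $\rho_2(X)N_d\subseteq N_{d+1}$ for all $d$. So $\fr a$ is algebraic, and it acts nilpotently on $I$ and on $V_2/N$. A grading element of $\fr a$ therefore acts by zero on both, and it lies in $\h$ by Proposition \ref{torus}. By (A2), $\fr a_r\subseteq\h$.

The space $\h_0+\fr f_0$ is a subalgebra, and $\fr a$ and $\fr a_u=\fr a\cap\fr a^\perp$ are ideals of it. By (A1), $\fr a_u$ is orthogonal to $\h_0+\fr f_0$. Let $X\in\h_0$. Subtracting an element of $\fr a_r$, we may assume that $X\in\fr a^\perp=\fr f_0^\perp+\h_0^\perp$. Write $X=Y+Z$ accordingly. By Proposition \ref{charges}(i) we have $Y\in\h$, and then
\[
Z\in\h_0\cap\h_0^\perp\subseteq\fr a\cap\fr a^\perp\subseteq\fr f_0^\perp\subseteq\h .
\]
Thus $\h=\h_0$. In particular $\h$ is algebraic, and $\fr f=\h^\perp\subseteq\fr f_0$ satisfies $[\fr f,\fr f]\subseteq\h$.

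It follows that $\fr p=\h+\fr f$ is a subalgebra, with $\fr p^\perp=\h\cap\fr f=\h_u$. By (A3) it is parabolic with nilradical $\fr n=\h\cap\fr f$. For a Levi factor $\fr l$, the decomposition $\fr l=(\fr l\cap\h)\oplus(\fr l\cap\fr f)$ is an orthogonal $\mathbb Z_2$-grading. It defines an isometric involution $\theta$ with $\h=\fr l^\theta\oplus\fr n$, and $\fr l^\theta=\fr l\cap\h$ is algebraic.

It remains to find $H$. Choose a Cartan subalgebra in $\fr l$ and a Borel subalgebra of $\g$ between it and $\fr p$. Identify weights with Cartan elements using the form. By Lemma \ref{traces} with $\gamma=K$, the algebra $\h$ is the common annihilator of finitely many non-zero vectors $w_j$ in irreducible $\g$-modules, with highest weights $\Lambda_j$.

Each $w_j$ is annihilated by $\fr n$, so the centre $\fr z$ of $\fr l$ acts on it through $\Lambda_j$. Let $H_j$ be the orthogonal projection of $\Lambda_j$ to $\fr z$. Since $\fr z^\theta$ annihilates $w_j$, we have $\theta(H_j)=-H_j$. Also, $H_j$ is the average of the conjugates of $\Lambda_j$ under the Weyl group of $\fr l$. So $H=\sum H_j$ is a grading element, and $\alpha(H)\ge0$ for every root $\alpha$ of $\fr n$.

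Suppose that $\alpha(H)=0$ for such a root. Then $\alpha$ is orthogonal to all these conjugates. The weights occurring in $w_j$ lie in their convex hull, so the coroot of $\alpha$ annihilates each $w_j$. So does $\g_\alpha$, and hence so does $\g_{-\alpha}$. This gives $\g_{-\alpha}\subseteq\h\subseteq\fr p$, which is false. Thus $H$ has centralizer $\fr l$ and positive part $\fr n$.
\end{proof}

\begin{rem}
Irreducibility cannot be dropped. For $\fr{sl}(2)$, the direct sum over $B=\C^2$ of two generic conjugates of the constant solution $\operatorname{diag}(1,-1)$ has $\h=0$.
\end{rem}

\section{Degenerate and invertible K-matrices}

\subsection{Reduction to a Levi subalgebra}

Let $X$ be a grading element with centralizer $\fr m$. Let $W_1\subseteq V_1$ be the top eigenspace of $X$, and $W_2\subseteq V_2$ the bottom one. The \emph{compression} of $R^{(ij)}$ is its diagonal block on $W_i\otimes W_j$. It is $\fr m$-invariant and has the form \eqref{R} with $\fr m$ in place of $\g$. A matrix $k(u):W_2\otimes B\to W_1\otimes B$, extended by zero on the other eigenspaces, gives the \emph{induced} matrix $K(u)$.

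\begin{lem}\label{compress}
The induced matrix satisfies the bYBE if and only if $k(u)$ satisfies the bYBE with the compressed R-matrices. The same holds for the mixed equation, in which the two tensor factors carry different modules and different matrices $k$.
\end{lem}
\begin{proof}
The spaces $W_1\otimes W_1$ and $W_2\otimes W_2$ are full eigenspaces of $X$, so $R^{(11)}$ and $R^{(22)}$ commute with the projections onto them. In $K_1R^{(12)}_{21}K_2$, only transitions of $X$-eigenvalues $(\mu,\mathrm{top})\to(\mathrm{bottom},\nu)$ contribute. The sum of the eigenvalues is preserved, which forces $\mu=\mathrm{bottom}$ and $\nu=\mathrm{top}$. The product $K_2R^{(12)}_{12}K_1$ is treated in the same way.
\end{proof}

\begin{thm}\label{levi}
If $V_1$ and $V_2$ are irreducible, every irreducible K-matrix is induced from an invertible solution $k(u)$ for a Levi subalgebra $\fr m\subseteq\g$.
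\end{thm}
\begin{proof}
By Proposition \ref{charges}(ii), $\fr q^\perp\subseteq\fr q$. So $\fr q=\fr m\oplus\fr q^\perp$ is parabolic. Let $X$ be a grading element defining it. The vectors of $V_1$ annihilated by $\fr q^\perp$ form the irreducible $\fr m$-module $W_1$, and $V_2/\fr q^\perp V_2\cong W_2$ is also irreducible. Since $K\neq0$, Proposition \ref{charges}(ii) gives $I=W_1$ and $N=\fr q^\perp V_2$.

Choose $c_1,c_2$ so that $D=X^++(c_1\oplus c_2)$ vanishes on $W_1$ and $W_2$. By Proposition \ref{torus} there is $b$ with $[b,a]=-wa$ for every letter $a$ of $K$ of weight $w$. All these weights are $\le0$. So a generalized eigenspace of $b$ whose eigenvalue has maximal real part is invariant under all the letters, and it equals $B$. Hence the letters of non-zero weight vanish, and $K$ is induced from some $k$. The rank of $K$ is $d_B\dim I=d_B\dim(V_2/N)$, so $k$ is invertible.
\end{proof}

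For example, a constant symmetric matrix of rank $m$, with $0<m<n$, solves the twisted $\fr{sl}(n)$ equation. It is induced from an invertible $m\times m$ block. Its symmetry has $\fr l^\theta=\fr{so}(m)\oplus\fr{sl}(n-m)$ and $\dim\fr n=m(n-m)$.

\subsection{Invertible K-matrices}

\begin{thm}\label{inv}
Let $K(u)$ be irreducible and invertible, and let $\rho_1\ne0$. Then either $(\g,\h)$ is a symmetric pair, or $\h$ is the centralizer $\g^e$ of an element $e\ne0$ with $(\ad e)^3=0$.
\end{thm}
\begin{proof}
Take $H,\fr l,\theta,\fr n$ from Theorem \ref{main}, and assume $H\ne0$. Let $\fr c$ be the centralizer of $\h$ in $\g$. Steps 1 and 2 prove that
\begin{equation}\label{star}
\text{every grading element of }\fr l\text{ which commutes with }\fr c\text{ lies in }\h .
\end{equation}

\emph{Step 1: an invariant classical limit.} Consider charts of $\Gamma_0(u)$ of the form
\[
S=T_1\oplus V_2',\qquad S'=V_1'\oplus T_2,
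\]
where $V_i=T_i\oplus V_i'$ as $\g$-modules and the $T_i$ are trivial. By Lemma \ref{traces}, the trace tensors of such a chart are annihilated by $\h\supseteq\fr n$. So their $H$-weights are $\ge0$, and their components of $H$-weight zero are $\g$-invariant.

The block $\Sigma(u)$ of $\gamma$ from $V_2'$ to $V_1'\neq0$ is square. It is injective because $K$ is. The coefficients of $\det\Sigma(u)\ne0$ are polynomials in traces of words and have $H$-weight zero. Hence some non-empty essential word in the letters of $\Sigma$ has $H$-weight zero.

Let $P$ be the projection of $U$ onto $V_2$. The letters of negative $P$-weight are exactly those of $\Sigma$. Call $c\in\mathbb Q$ \emph{good} if $D=mH^++cP$ is admissible for large $m$. By the reduction to short words, this means that all essential words of $H$-weight zero have degree $\ge0$ for $cP$. In the chart with $T_i=0$, the value $c=0$ is good.

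In any chart with a good value, the word found above bounds the good values from above. As in Lemma \ref{newton}, there is a largest good $c$. For this $c$, some essential word of $H$-weight zero and negative $P$-weight has degree zero. Take $m$ so large that $D$ is admissible and all letters of positive $H$-weight have positive degree. Then $\kappa(u)=\bar\gamma(u)$ is $\g$-invariant, and its $\Sigma$-block is non-zero by Lemma \ref{classical}(i).

Suppose that $Y^+\kappa=0$ for all $Y\in\g$. Then the $\Sigma$-block of $\kappa$ is supported on trivial summands. So $\Sigma$ has an entry $p$ with $\bar p\ne0$ between two invariant basis vectors. By Lemma \ref{classical}(iii), $p$ is invertible, and we may add these vectors to $T_1$ and $T_2$. The entries in the new chart have the form $p^{-1}$, $-p^{-1}y$, $xp^{-1}$ and $z-xp^{-1}y$, where $x,y,z$ are old entries. By the same lemma, each new letter is a combination of old words of at most its degree. So $c$ remains good, and we repeat the construction.

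Since $T_1$ grows, this process stops. We obtain a chart and an admissible $D$ for which $\kappa(u)$ is invariant and the map $Y\mapsto Y^+\kappa(u)=u^{-c}Y^+\kappa(1)$ is injective. Let $M\cong\g$ be the submodule of $\Hom(S,S')$ formed by the $Y^+\kappa(1)$.

\emph{Step 2: proof of \eqref{star}.} Suppose that $X\in\fr l$ is a grading element which commutes with $\fr c$ and is not in $\h$. By Lemmas \ref{traces} and \ref{newton}, some $D+tX^+$ is admissible and has $\bar\gamma=\kappa+\delta$ with $\delta\ne0$. All terms of $\delta$ have non-zero $X$-weight, and therefore positive $H$-weight. Let $\delta_0$ be the part of lowest $H$-weight.

In our chart $\bar\pi Y^\pm\bar\iota=Y^+\bar\gamma\mp\bar\gamma Y^+$. By \eqref{r}, the corresponding $H$-weight component of the classical equation is
\[
v\,[X_A^+,\delta_0(u)]\otimes X_A^+\kappa(v)+u\,X_A^+\kappa(u)\otimes[X_A^+,\delta_0(v)]=0 .
\]
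Reducing the first factor modulo $M$ shows that $\delta_0$ is $\g$-invariant modulo $M$. Its weight is non-zero, so it takes values in $M$.

On the other hand, an equivariant projection onto $M\cong\g$ sends $\h$-invariant vectors into $\fr c$, where $X$ has weight zero. The coefficients of $\delta_0$ are sums of weight components, of non-zero $X$-weight, of the $\h$-invariant blocks of $\Tr_B\gamma$. So the projection annihilates $\delta_0$. This contradiction proves \eqref{star}.

\emph{Step 3: identification of $\h$.} Since $H\notin\h$, \eqref{star} gives $\fr c\ne0$. The centralizer of $\fr n$ is the top eigenspace $\g_{\rm top}$ of $\ad H$, which is an irreducible $\fr l$-module. Choose $0\ne e\in\fr c\subseteq\g_{\rm top}$. The centralizer of $\fr l^\theta$ is reductive and contains $H$ and $e$. By the graded Jacobson--Morozov theorem it contains an $\fr{sl}(2)$-triple $(e,H_e,f)$ with $H_e\in\fr l$ and $f$ of $H$-weight opposite to that of $e$. As $H_e=[e,f]$ is orthogonal to $\fr l^\theta$, it lies in $\fr l^{-\theta}$.

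Any $Y\in\fr l^{-\theta}$ commuting with $\fr l^\theta$ lies in the centre $\fr z$ of $\fr l$, because $[Y,\fr l^{-\theta}]\subseteq\fr l^\theta$ is orthogonal to $\fr l^\theta$. So $H_e\in\fr z$, and $H_e$ acts on $\g_{\rm top}$ by $2$. Every $x\in\g_{\rm top}$ then equals $\frac12[e,[f,x]]$. Hence $\ad e:\fr l^{-\theta}\to\g_{\rm top}$ is a surjective map of $\fr l^\theta$-modules. Taking invariants gives $\fr c\subseteq[\fr z,e]=\C e$.

For a suitable rational $s>0$, the element $H-sH_e$ commutes with $e$. By \eqref{star} it lies in $\h\cap\fr l^{-\theta}=0$. So the largest eigenvalue of $\ad H_e$ is $2$, and $(\ad e)^3=0$. Moreover $\g^e\subseteq(\fr l\cap\g^e)\oplus\fr n$. Here $\fr l\cap\g^e$ is the centralizer of the triple, so it is spanned by grading elements and lies in $\h$ by \eqref{star}. Thus $\g^e\subseteq\h\subseteq\g^e$.
\end{proof}

The solution $\kappa+1/u$ of \cite{Gom} is the case $e=\kappa$.

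\section{K-matrices with prescribed symmetry}

Fix $H,\fr l,\theta,\fr n$ as in Definition \ref{psp}, and write $\fr l=\fr z\oplus\fr l'$ with $\fr l'=[\fr l,\fr l]$. Yangians are defined using the restriction of $(\cdot,\cdot)$. The Yangian $Y(\fr l')$ is the tensor product of those of the simple ideals. We need the following results \cite{Dr1,Dr2,CP,GTW}, in which $C$ denotes the Casimir tensor.
\begin{itemize}
\item[(Y1)] The Yangian is generated by elements $X$ and $J(X)$, with
\[
\Delta J(X)=J(X)\otimes1+1\otimes J(X)+\tfrac12[X\otimes1,C].
\]
The module $V(u)$ is obtained from $V$ by $J(X)\mapsto J(X)+uX$. For finite dimensional irreducible $V,V'$ there is a rational matrix $R^{VV'}(u)=1+C/u+\mathcal O(u^{-2})$ such that $R^{VV'}(u-v)\Delta=\Delta^{\rm op}R^{VV'}(u-v)$ on $V(u)\otimes V'(v)$. This intertwiner is unique up to a scalar function. These matrices satisfy the Yang--Baxter equation.
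\item[(Y2)] For simple $\fr s$, the space $W_{\fr s}=\fr s\oplus\C$ is an irreducible $Y(\fr s)$-module. The action is $X(Z,z)=([X,Z],0)$ and $J(X)(Z,z)=(b_{\fr s}zX,(X,Z))$, with a constant $b_{\fr s}\ne0$.
\item[(Y3)] In the current presentation, the generators attached to a subdiagram satisfy the relations of its Yangian. The Yangian is generated by the Lie algebra and elements $t_i$, which act on $V(u)$ as $t_i+u\alpha_i$. For root vectors with $(x^+_\beta,x^-_\beta)=1$,
\[
\Delta t_i=t_i\otimes1+1\otimes t_i-\textstyle\sum_{\beta>0}(\beta,\alpha_i)\,x^-_\beta\otimes x^+_\beta .
\]
\item[(Y4)] Finite dimensional irreducible modules are highest weight modules. They are classified by arbitrary tuples of monic polynomials, one for each node, whose degrees are the labels of the highest weight. The analogous statement holds for lowest weights.
\end{itemize}

Let $\Omega=X_aX_a$ be the Casimir element of $(\fr l')^\theta$, where $\{X_a\}$ is an orthonormal basis. Following \cite{DMS,Mac}, let $\mathcal B\subseteq Y(\fr l')$ be generated by $(\fr l')^\theta$ and the elements $\tilde J(Y)=J(Y)-\frac14[Y,\Omega]$ for $Y\in(\fr l')^{-\theta}$. By (Y1),
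\[
\Delta\tilde J(Y)=\tilde J(Y)\otimes1+1\otimes\tilde J(Y)-X_a\otimes[Y,X_a],
\]
so $\Delta\mathcal B\subseteq\mathcal B\otimes Y(\fr l')$.

Let $\fr s$ be either $0$ or a simple ideal of $\fr l'$ on which $\theta$ is not the identity. The other ideals act on $W_{\fr s}$ through the counit, and $W_0=\C$. Define $k_{\fr s}(u):W_{\theta\fr s}\to W_{\fr s}$ as follows. If $\fr s=0$ or $\theta\fr s\ne\fr s$, put $k_{\fr s}=\theta\oplus(-1)$. Otherwise $\Omega$ acts on $\fr s^{-\theta}$ by a scalar $\Omega_0$, since $(\Omega Y,Y)=\frac12\Tr_{\fr s}(\ad Y)^2$ there. In this case put, as in \cite{Mac},
\[
k_{\fr s}(u)=\frac{u+\mu}{u-\mu}\ \text{ on }\fr s^\theta,\qquad k_{\fr s}(u)=-1\ \text{ on }\fr s^{-\theta}\oplus\C,\qquad \mu=\tfrac14(\Omega-\Omega_0).
\]

In all cases $k_{\fr s}(\infty)=\theta\oplus(-1)$, and $k_{\fr s}(u):W_{\theta\fr s}(-u)\to W_{\fr s}(u)$ is a map of $\mathcal B$-modules. For $\theta\fr s\ne\fr s$ this holds because $[Y,\Omega]$ acts by zero and conjugation by $1\oplus(-1)$ reverses the sign of $J$. For $\theta\fr s=\fr s$ it follows from the action of $\tilde J(Y)$, $Y\in\fr s^{-\theta}$, on $W_{\fr s}(u)$:
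\[
Z\mapsto[Y,(u-\mu)Z],\qquad Y'\mapsto(u+\mu)[Y,Y']+(Y,Y'),\qquad 1\mapsto b_{\fr s}Y,
\]
where $Z\in\fr s^\theta$ and $Y'\in\fr s^{-\theta}$.

Write $R^{\fr s,\fr s'}$ for the R-matrix of $W_{\fr s}\otimes W_{\fr s'}$. We take it to be $1$ unless $\fr s=\fr s'\ne0$. If $\theta\fr s\ne\fr s$, we normalize $R^{\fr s,\fr s}$ and $R^{\theta\fr s,\theta\fr s}$ so that they correspond under $\theta$.

\begin{lem}\label{adj}
Any two matrices $k=k_{\fr s}$ and $k'=k_{\fr s'}$ satisfy
\[
R^{\fr s,\fr s'}_{12}(u-v)k_1(u)R^{\fr s',\theta\fr s}_{21}(u+v)k'_2(v)=k'_2(v)R^{\fr s,\theta\fr s'}_{12}(u+v)k_1(u)R^{\theta\fr s',\theta\fr s}_{21}(u-v).
\]
\end{lem}

For a single $\theta$-stable ideal, a much more general result is proved in \cite{Reg}. The case needed here has a short direct proof.

\begin{proof}
By (Y1) and the coideal property, both sides are isomorphisms of $\mathcal B$-modules from $W_{\theta\fr s'}(-v)\otimes W_{\theta\fr s}(-u)$ to $W_{\fr s'}(v)\otimes W_{\fr s}(u)$. Their ratio $Q$, acting on the target, has leading term $1$ and determinant $1$. So it suffices to show that $Q$ is a scalar.

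Suppose not, and let $Q_n$ be its first non-scalar homogeneous term. It commutes with $X_1+X_2$ for $X\in(\fr l')^\theta$ and with $uY_1+vY_2$ for $Y\in(\fr l')^{-\theta}$. The sum $\fr d$ of the ideals on which $\theta\neq1$ satisfies $[\fr d^{-\theta},\fr d^{-\theta}]=\fr d^\theta$ and $[\fr d^\theta,\fr d^{-\theta}]=\fr d^{-\theta}$. So over $\C(u,v)$ these operators generate the action of $\fr d$ on each factor separately. Hence $Q_n$ is a scalar $q_{A,A'}$ on each summand $A\otimes A'$, where $A\in\{\fr s,\C\}$ and $A'\in\{\fr s',\C\}$. The next order gives
\[
[Q_{n+1},uY_1+vY_2]+[Q_n,J(Y)_1+J(Y)_2]=0 .
\]

Assume $\fr s\ne0$. Take the block from $\fr s\otimes A'$ to $\C\otimes A'$, take the trace over $A'$, and evaluate on the $\fr s$-component $Y_{\fr s}$ of $Y$. The first commutator contributes zero, and we obtain $(q_{\C,A'}-q_{\fr s,A'})(Y_{\fr s},Y_{\fr s})=0$. We can choose $Y$ with $(Y_{\fr s},Y_{\fr s})\ne0$, so $q_{A,A'}$ does not depend on $A$. Likewise it does not depend on $A'$. Thus $Q_n$ is a scalar, a contradiction.
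\end{proof}

\begin{thm}\label{exist}
For every parabolic symmetric pair $(\g,\h)$ there are faithful representations $V_1,V_2$, rational R-matrices \eqref{R} satisfying the Yang--Baxter equation, and a rational K-matrix with $d_B=1$ whose residual symmetry is exactly $\h$.
\end{thm}
\begin{proof}
Choose a Cartan subalgebra in $\fr l$, and simple roots for which $\fr n$ is spanned by \emph{negative} root vectors. Since $\fr z^\theta$ is algebraic, its orthogonal complement $\fr z^{-\theta}$ is spanned by grading elements. Take large multiples of such elements close to $H$. They give integral weights $\lambda$ which span $\fr z^{-\theta}$, with $(\lambda,\alpha)$ large and positive for all roots $\alpha$ of $\fr n$. If $\fr z=0$, take $\lambda=0$. Form a finite list of pairs $j=(\fr s,\lambda)$ in which every non-zero $\fr s$ as above occurs, and in which $\fr s=0$ occurs with each chosen $\lambda$.

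For each $j$ there is an irreducible $Y(\g)$-module $V_2^j$ whose bottom $H$-eigenspace is the $Y(\fr l')$-module $W_{\theta\fr s}$, with $\fr z$ acting by $-\lambda$. To obtain it, use (Y4) with the polynomials of $W_{\theta\fr s}$ on the nodes of $\fr l'$, and any polynomials of the required degrees on the other nodes. The bottom eigenspace is irreducible, because each of its $Y(\fr l')$-singular vectors is $Y(\g)$-singular. Using lowest weights, we similarly obtain $V_1^j$ with top eigenspace $W_{\fr s}$, on which $\fr z$ acts by $\lambda$.

Put $V_i=\bigoplus_jV_i^j$, with the block diagonal R-matrices given by (Y1). Let $\Pi$ project onto the product of the chosen eigenspaces in a block of $V_1\otimes V_1$, $V_1\otimes V_2$ or $V_2\otimes V_2$. For a positive root $\beta$ outside $\fr l$, the vector $x^-_\beta$ raises the eigenvalue of $H$. So in all three cases
\[
(x^-_\beta\otimes x^+_\beta)\,\Pi=0,\qquad \Pi\,(x^+_\beta\otimes x^-_\beta)=0 .
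\]
By (Y3), the compression of the R-matrix intertwines the coproduct of $Y(\fr l')$ with its opposite. By (Y1), it is a scalar multiple of the corresponding R-matrix of Lemma \ref{adj}.

By \eqref{R}, this scalar is $1\pm(\lambda,\lambda')/u+\mathcal O(u^{-2})$, with the minus sign for $V_1\otimes V_2$. Rescale each block by a rational function $1+\mathcal O(u^{-2})$ so that the scalar is exactly $1\pm(\lambda,\lambda')/u$. This preserves \eqref{R} and the Yang--Baxter equation. Let $K$ be the direct sum of the matrices $V_2^j\to V_1^j$ induced from the $k_{\fr s}$. The scalars on the two sides of \eqref{bybe} agree, so $K$ is a K-matrix by Lemmas \ref{compress} and \ref{adj}.

By construction $K$ is invariant under $\fr n$ and $\fr l^\theta$. Conversely, a symmetry $X$ preserves the image of a block $(0,\lambda)$. This image is an extreme weight line with stabilizer $\fr l\oplus\fr n$, so we may assume $X\in\fr l$. Then
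\[
\rho_1(X)K(\infty)=K(\infty)\rho_2(X)=\rho_1(\theta X)K(\infty).
\]
So $X-\theta X\in\fr l^{-\theta}$ acts by zero on the top eigenspace of every $V_1^j$. The blocks $(0,\lambda)$ show that its central component vanishes, and the other blocks show that the remaining components vanish. Hence $X\in\fr l^\theta$.

The modules $V_i$ are faithful unless $\h=\g$. In that case, add to both of them a non-trivial irreducible Yangian module on which $K$ is zero.
\end{proof}

\section{Conclusion}

Theorems \ref{main} and \ref{exist} show that a subalgebra $\h\subseteq\g$ is the residual symmetry of an irreducible rational K-matrix if and only if $(\g,\h)$ is a parabolic symmetric pair. The algebra $\h$ can be read off from the limits of the graphs of $u^dK(u)$. Boundary degrees of freedom produce no symmetry algebra that does not already occur for a one dimensional boundary.

The bulk representations in Theorem \ref{exist} depend on the pair. We have not determined which pairs occur for a fixed R-matrix, and we have not addressed the converse of Theorem \ref{inv}. It would also be useful to extend Theorem \ref{levi} to Yangian modules which are reducible under $\g$.

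\end{document}
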